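\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\LSym}{\mathbb L\mathrm{Sym}}
\newcommand{\Lt}{\otimes^{\mathbb L}}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
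\newcommand{\HH}{\mathrm H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}

\title{A note on bounded below derived localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We classify the bounded below derived localisations of an animated commutative ring, or of a connective $\E_k$-ring with $k\geq 2$, by ordinary commutative algebras over its $\pi_0$. This extends the correspondence of Hebestreit and Scholze to localisations that are neither surjective on $\pi_0$ nor connective. Without boundedness, both existence and uniqueness fail already over ordinary rings. We also show that the restricted telescope conjecture for a commutative ring does not imply the telescope conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map $A\to B$ of possibly derived rings is a \emph{(derived) localisation} if the multiplication $B\otimes_AB\to B$ is an equivalence. For a commutative ring $R$ there are two classical supplies of such maps. A quasi-compact open $U\subseteq\Spec R$ gives $R\to\mathbb R\Gamma(U,\cO)$, which is usually not connective, see \cite{Thomason}. A flat idempotent ideal $I$ gives $R\to R/I$, the starting point of almost ring theory \cite{GR}. Hebestreit and Scholze \cite{HS} freed the second construction from flatness. They proved that for an animated commutative ring or a connective $\E_k$-ring $A$, the localisations that are
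\begin{enumerate}
\item connective, and
\item surjective on $\pi_0$
\end{enumerate}
correspond to the idempotent ideals $I\subseteq\pi_0A$, the localisation attached to $I$ being the limit of the Amitsur complex of $A\to\pi_0(A)/I$.

Liang \cite{Liang} has since extended this theorem to other tensor categories with a $t$-structure, and it has been applied to dualisable additive categories \cite{LLS} and to the frame of smashing ideals \cite{BH}. Both hypotheses remain in force in these works. Without the second one, Hrbek \cite[Section 5]{Hrbek} showed that for a static commutative ring $R$ the localisations whose modules are closed under taking homology correspond to the ring epimorphisms $R\to S$ with $\Tor_1^R(S,S)=0$. Landesman and Levy \cite[Proposition 3.4.2]{LL} proved that connective localisations are determined by their $\pi_0$. Without the first one, there are classifications for rings of weak global dimension at most one \cite{BS} and for finite localisations \cite{Thomason}, and there is Krause's general translation into ideals of maps between perfect complexes \cite{Krause}.

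In this note we drop the second hypothesis and replace the first by an arbitrary lower bound. The answer is still given by ordinary commutative algebra. Let $R\to S$ be a map of static commutative rings, and let $S^\bullet$ be the cosimplicial ring of \emph{underived} tensor powers $S^n=S^{\otimes_Rn+1}$. A \emph{descent datum} is a cartesian cosimplicial module $M$ over $S^\bullet$, and we write $\HH^i(M)$ for its cohomology. We call $S$ a \emph{chart} over $R$ if
\begin{enumerate}
\item[(C1)] $\Tor_1^R(S,N)=0$ for every $S$-module $N$, and
\item[(C2)] $\HH^0(M)\neq0$ for every non-zero descent datum $M$.
\end{enumerate}
We say that $S$ has \emph{dimension at most $m$} if $\HH^i(M)=0$ for all $i>m$ and all $M$. For a static commutative $R$-algebra $T$ we write $S\preceq T$ if $T\to S\otimes_RT$ is faithfully flat. This is a preorder on charts, and $\Ch_m(R)$ denotes the poset of equivalence classes of charts of dimension at most $m$. Every flat algebra is a chart, and $R/I$ is one precisely if $I=I^2$.

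To allow negative homotopy groups we use the derived commutative rings of \cite[Section 4.2]{Raksit}. The connective ones are the animated commutative rings.

\begin{thmA}
Let $R$ be an animated commutative ring and $m\geq0$. Let $\Loc_m(R)$ be the category of derived commutative $R$-algebras $B$ such that
\begin{enumerate}
\item $R\to B$ is a derived localisation, and
\item $\pi_iB=0$ for $i<-m$.
\end{enumerate}
Then taking the limit of the derived Amitsur complex of $R\to S$ defines an equivalence
\[
\Ch_m(\pi_0R)\longrightarrow\Loc_m(R),\qquad S\longmapsto B_S=\lim_{[n]\in\Delta}S^{\Lt_Rn+1}.
\]
Its inverse is characterised as follows: a static commutative $R$-algebra $T$ receives a map from $B_S$ if and only if $S\preceq T$.
\end{thmA}

The same holds for ring spectra, except that associative rings only allow the case $m=0$.

\begin{thmB}
Let $A$ be a connective $\E_k$-ring with $1\leq k\leq\infty$, and let $\Loc_m(A)$ be the category of $(-m)$-connective localisations of $A$ among $\E_k$-rings.
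\begin{enumerate}
\item The functor $\pi_0$ is an equivalence from $\Loc_0(A)$ to the poset of ring epimorphisms $\pi_0A\to S$ with $\Tor_1^{\pi_0A}(S,S)=0$. The modules over the localisation belonging to $S$ are the $A$-modules whose homotopy groups are $S$-modules.
\item If $k\geq2$, then $\Loc_m(A)\simeq\Ch_m(\pi_0A)$ for every $m\geq0$, with the same characterisation by static commutative algebras as in Theorem A.
\end{enumerate}
In both cases the localisation belonging to $S$ is the limit of the Amitsur complex of $A\to S$.
\end{thmB}

Restricting the first part to surjections recovers \cite[Theorem B]{HS}. That part is close to the results of \cite{Hrbek,LL} quoted above, and the main novelty is the case $m>0$.

One would of course like to classify \emph{all} localisations in this way. Over non-static rings this is impossible for simple reasons, as $\mathbb Q[\beta]\to\mathbb Q[\beta^{\pm1}]$ with $|\beta|=2$ shows. Over static rings some of the classification survives, but the natural extension of Theorem A is false.

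\begin{thmC}
Let $R$ be a static commutative ring. For every localisation $R\to B$ of derived commutative rings there is a chart $S$, unique up to equivalence, such that a static commutative $R$-algebra $T$ receives a map from $B$ if and only if $S\preceq T$. If $B$ is bounded above, then it is again the limit of the derived Amitsur complex of $R\to S$.

In general, however, the assignment $B\mapsto S$ is neither injective nor surjective on equivalence classes, and $B$ need not be the limit of the derived Amitsur complex of any static algebra.
\end{thmC}

Three examples indicate the range of Theorems A and B.
\begin{enumerate}
\item If $U\subseteq\Spec R$ is the union of the basic opens of $g_1,\dots,g_r$, then $S=\prod_iR[1/g_i]$ is a chart. Its dimension is the cohomological dimension of $U$, and $B_S=\mathbb R\Gamma(U,\cO)$. Open subschemes and almost quotients are thus instances of one construction.
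\item There is a domain all of whose connective localisations are flat, but which has a $(-1)$-connective localisation that is not finite. It satisfies the restricted telescope conjecture of \cite{Hrbek}, but not the telescope conjecture.
\item For $k=1$, the poset $\Loc_1(A)$ is not determined by $\pi_0A$.
\end{enumerate}
The last two are explained in Section 4.

\section{Charts}

We collect the facts about descent data that the proofs require. Throughout, $R$ and $S$ are static and commutative, and $\otimes_R$ between static modules is underived. Unadorned tensor products are formed in the ambient stable category.

If $S$ is flat over $R$, then (C1) is clear, and (C2) follows from $S\otimes_R\HH^0(M)\cong M^0$. Condition (C1) makes $S\otimes_RS$ flat over $S$. It is then faithfully flat, since the multiplication is a retraction. Thus $\preceq$ is reflexive on charts, and it is transitive by faithfully flat descent.

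Assume from now on that $S$ satisfies (C1). Then all coface maps of $S^\bullet$ are faithfully flat. Hence the stable symmetric monoidal category
\[
\Q=\lim_{[n]\in\Delta}\D(S^n)
\]
carries a $t$-structure for which the conservative functor $M\mapsto M^0\in\D(S)$ is $t$-exact. Its heart consists of the descent data, and we denote its unit by $\cO$. Let $A$ be a connective $\E_2$-ring with $\pi_0A=R$. There is an adjunction
\[
f^*\colon\Mod(A)\rightleftarrows\Q\colon f_*,\qquad (f^*X)^n=S^n\otimes_AX,\qquad f_*M=\Tot M^\bullet,
\]
with $f^*$ monoidal and right $t$-exact. For static $M$ we have $\pi_{-i}f_*M=\HH^i(M)$, and we call $M$ \emph{acyclic} if these groups vanish for $i>0$. Put $\cS=\pi_0f^*S$. This is a faithfully flat algebra in the heart, with $\cS^n=S^n\otimes_RS$.

\begin{lemma}\label{push}
\begin{enumerate}
\item For static $M$ we have $f_*(\cS\otimes M)\simeq M^0$. In particular, every static $\cS$-module is acyclic.
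\item The functor $f_*$ preserves coconnective objects and filtered colimits of such.
\end{enumerate}
If $S$ has dimension at most $m$, then moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item The functor $f_*$ preserves colimits and sends connective objects to $(-m)$-connective ones. There are natural equivalences $X\otimes f_*M\simeq f_*(f^*X\otimes M)\simeq f_*M\otimes X$.
\item If all $\pi_iM$ are acyclic, then $\pi_if_*M=\HH^0(\pi_iM)$.
\item A composite of $m+1$ maps in $\Q$, each vanishing on homotopy objects, induces zero on $\pi_*f_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cosimplicial module $\cS\otimes M$ is the d\'ecalage $M^{\bullet+1}$, which is split with limit $M^0$. An $\cS$-module $M$ is a retract of $\cS\otimes M$. This gives (1). For (2), note that each homotopy group of the totalisation of coconnective objects is computed by a fixed partial totalisation.

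If the dimension is at most $m$, the conditionally convergent spectral sequence $\HH^s(\pi_tM)\Rightarrow\pi_{t-s}f_*M$ is concentrated in $0\leq s\leq m$. It therefore converges strongly, with a filtration of length $m+1$. This gives (4), (5), the connectivity bound and the preservation of sums. The projection formulae hold for $X=A$, and all their terms preserve colimits in $X$.
\end{proof}

For static right and left modules $N,N'$ over any connective $\E_1$-ring $A$, the Tor spectral sequence gives
\begin{equation}\label{tor}
\pi_1(N\otimes_AN')\cong\Tor_1^{\pi_0A}(N,N').
\end{equation}
The next lemma takes over the role that the equation $I/I^2=0$ plays in \cite{HS}.

\begin{lemma}\label{fibre}
Suppose that $S$ satisfies \textup{(C1)} and has dimension at most $m$. Let $C=f_*\cO=\Tot S^\bullet$ and $J=\fib(A\to C)$. Then $\cK=f^*J$ is $1$-connective. Consequently $C\otimes J^{\otimes n}\simeq f_*(\cK^{\otimes n})$ is $(n-m)$-connective.
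\end{lemma}

\begin{proof}
The module $\cK^0$ is the fibre of $S\to S\otimes C\simeq f_*f^*S$. The homotopy objects of the algebra $f^*S$ are $\cS$-modules, so $\pi_i(S\otimes C)=\HH^0(\pi_if^*S)$ by Lemma \ref{push}. This group vanishes for $i<0$, and for $i=0$ the unit identifies it with $S$. It also vanishes for $i=1$, since $\pi_1(S\otimes_AS)=\Tor_1^R(S,S)=0$. Hence $\cK$ is $1$-connective, and the last claim follows from Lemma \ref{push}(3).
\end{proof}

\section{Proof of the main results}

We first recall some generalities. Let $A\to B$ be a localisation of $\E_k$-rings with fibre $F$. An $A$-module $X$ is \emph{$B$-local} if $F\otimes_AX\simeq0$. The local modules form the image of the fully faithful functor $\Mod(B)\to\Mod(A)$, and they are closed under limits and colimits. Every stable reflective subcategory of $\Mod(A)$ that is closed under colimits arises in this way, from a unique localisation of $\E_k$-rings. For $k\geq2$ this follows from \cite[2.2.1.9, 7.1.2.6 and 7.1.2.7]{HA}, because every localising subcategory of $\Mod(A)$ is a two-sided tensor ideal. There is a map from $B$ to an $\E_k$-ring $C$ under $A$ if and only if $C$ is $B$-local. This map is then unique, and all $C$-modules are $B$-local.

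If $A\to C$ is a map of $\E_2$-rings, extension of scalars along it is monoidal. Hence $C\otimes_A-$ agrees with $C\otimes-$ and with $-\otimes C$, compatibly with the units. The same therefore holds for the fibre of $A\to C$, and we use this without comment. For connective $A$ we shall also need the following.
\begin{enumerate}
\item[(L1)] A module is local if its homotopy groups are, by its Whitehead and Postnikov towers. So a connective ring under $A$ is local if and only if its $\pi_0$ is.
\item[(L2)] Let $k\geq2$, and let $T\to T'$ be a faithfully flat map of static commutative $\pi_0A$-algebras. If $T'$ is local, then so is $T$, since $T'\otimes F\simeq T'\Lt_T(T\otimes F)$.
\item[(L3)] Let $k\geq2$, and let $B,B'$ be bounded below localisations. If $\pi_0A\otimes B'$ is $B$-local, then so is $B'$. Indeed, the module $F\otimes B'$ is bounded below, so $\pi_0A\otimes-$ preserves its lowest homotopy group.
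\end{enumerate}

The construction of localisations rests on the tower argument of \cite{HS}, which we need for a ring $C$ that is neither connective nor a quotient of $A$.

\begin{proposition}\label{tower}
Let $A\to C$ be a map of $\E_1$-rings with fibre $J$, where $A$ is connective. Suppose that $C\otimes_AJ^{\otimes_An}$ is $(n-m)$-connective for all $n\geq0$. Put $B_n=\cof(J^{\otimes_An}\to A)$ and $B=\lim_nB_n$. Then $B$ is a $(-m)$-connective localisation of $A$, and $B\to B_n$ has $(n-m)$-connective fibre. A localisation $B'$ of $A$ maps to $B$ if and only if $C$ is $B'$-local.
\end{proposition}

\begin{proof}
We work in $A$-bimodules, and the transition maps apply $J\to A$ to the first factor. The fibre of $B_{n+1}\to B_n$ is $C\otimes J^{\otimes n}$, and $B_0=0$. This gives the connectivity statements. Put $J^\infty=\lim_nJ^{\otimes n}=\fib(A\to B)$. Then $J^\infty\to J^{\otimes n}$ has $(n-m)$-connective cofibre.

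Both $(C\otimes J)[1]$ and $(J\otimes C)[1]$ are cofibres of sections of the multiplication $C\otimes C\to C$. Thus $C\otimes J\simeq J\otimes C$, and inductively $C\otimes J^{\otimes n}\simeq J^{\otimes n}\otimes C$. As $C$ is bounded below, both $C\otimes J^\infty$ and $J^\infty\otimes C$ are arbitrarily highly connective, hence zero. Now $B_n$ is a finite extension of the bimodules $C\otimes J^{\otimes i}\simeq J^{\otimes i}\otimes C$, so $J^\infty\otimes B_n\simeq0\simeq B_n\otimes J^\infty$. Since $J^\infty$ is bounded below, the same holds for $B$ in place of $B_n$. Therefore $B\otimes_A-$ is a localisation functor which preserves colimits, and $C$ is local for it.

If $B'$ maps to $B$, it follows that $C$ is $B'$-local. Conversely, if $C$ is $B'$-local, then so are all $B_n$ and their limit $B$.
\end{proof}

By \cite[Proposition 2.14]{MNN}, the tower $(B_{n+1})_n$ is the tower of partial totalisations of the Amitsur complex of $A\to C$.

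\begin{proof}[Proof of Theorem B, part (1)]
Let $B$ be a connective localisation and $S=\pi_0B$. Then $S\otimes_AS\simeq S\otimes_BS$. On $\pi_0$ this says that $\pi_0A\to S$ is an epimorphism. On $\pi_1$ it says, by \eqref{tor}, that $\Tor_1^{\pi_0A}(S,S)=0$. By (L1), the $B$-local modules are those whose homotopy groups are $S$-modules. So $B$ maps to another connective localisation $B'$ if and only if $\pi_0B'$ is an $S$-module, that is, if and only if $S$ maps to $\pi_0B'$.

Conversely, let $\pi_0A\to S$ be an epimorphism with vanishing $\Tor_1$, and put $J=\fib(A\to S)$. By \eqref{tor}, the multiplication $S\otimes_AS\to S$ has $2$-connective fibre, so $S\otimes_AJ$ is $1$-connective. By induction,
\[
S\otimes_AJ^{\otimes_An+1}\simeq(S\otimes_AJ)\otimes_S(S\otimes_AJ^{\otimes_An})
\]
is $(n+1)$-connective. Proposition \ref{tower} with $m=0$ shows that the limit of the Amitsur complex is a connective localisation with $\pi_0$ equal to $S$.
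\end{proof}

For a general chart we apply Proposition \ref{tower} to the underived Amitsur complex $C=\Tot S^\bullet$ instead of $S$.

\begin{proposition}\label{exist}
Let $A$ be a connective $\E_2$-ring, and let $S$ be a chart of dimension at most $m$ over $R=\pi_0A$.
\begin{enumerate}
\item The limit $B_S$ of the Amitsur complex of $A\to S$ is a $(-m)$-connective localisation. A localisation $B'$ maps to $B_S$ if and only if $S$ is $B'$-local.
\item A static commutative $R$-algebra $T$ is $B_S$-local if and only if $S\preceq T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of Lemma \ref{fibre}. Let $B=\lim_rB_r$ be the localisation that Proposition \ref{tower} attaches to $A\to C$, and let $F$ be the fibre of $A\to B$. For any localisation, $C$ is local if and only if $S$ is, because $S$ is a $C$-algebra and $C$ is a limit of $S$-modules. So for (1) it remains to identify $B$ with $B_S$.

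Put $L=\fib(A\to S)$. We must show that $\lim_nL^{\otimes n}\to A$ agrees with $F\to A$. As $S\otimes F\simeq0$, the tower $L^{\otimes n}\otimes F$ is constant with value $F$. It thus suffices to prove $\lim_nL^{\otimes n}\otimes B\simeq0$. The map $S\otimes_AL\to S$ of $S$-modules is null. Hence, for every $M\in\Q$, the transition maps of the tower $(f^*L)^{\otimes n}\otimes M$ vanish on homotopy objects. Lemma \ref{push}(3) and (5) give $\lim_nL^{\otimes n}\otimes f_*M\simeq0$. Each $B_r$ is a finite extension of the modules $f_*(\cK^{\otimes i})$, and each $L^{\otimes n}$ is bounded below. So
\[
\lim_nL^{\otimes n}\otimes B\simeq\lim_r\lim_nL^{\otimes n}\otimes B_r\simeq0.
\]

If $S\preceq T$, then $T$ is local by (L2). For the converse, let first $N$ be any connective local $A$-module. We claim:
\begin{itemize}
\item[$(*)$] The module $f_*(M\otimes f^*N)$ is connective for every connective $M\in\Q$, and the unit $N\to f_*f^*N$ has $1$-connective fibre.
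\end{itemize}
Let $d\geq0$ be minimal such that all these modules are $(-d)$-connective, so that $d\leq m$. The unit is the map $B\otimes N\to B_1\otimes N$. The fibre of $B_{i+1}\otimes N\to B_i\otimes N$ is $f_*(\cK^{\otimes i}\otimes f^*N)$, which is $(i-d)$-connective. So the unit has $(1-d)$-connective fibre, and we only need to show $d=0$.

Suppose $d>0$, and put $h(M)=\pi_{-d}f_*(M\otimes f^*N)$ for connective $M$. Then $h(M)=h(\pi_0M)$. On the heart, $h$ is right exact and preserves sums, and $h(\cO)=\pi_{-d}N=0$. A static $M$ therefore has a largest subobject $M'$ with $h(M')=0$. If $M'\neq M$, then (C2) provides a non-zero map $\cO\to M/M'$, and the preimage of its image is a larger such subobject. Hence $h=0$, contrary to the choice of $d$. This proves $(*)$.

Now let $T$ be local, and let $N$ be a static $T$-module. Every $\pi_if^*N$ is a module over $\pi_0f^*T$, hence a retract of $\pi_if^*N\otimes f^*T$. It is thus acyclic, by $(*)$ for $T$. So $\pi_if_*f^*N=\HH^0(\pi_if^*N)$, and $(*)$ for $N$ yields
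\[
N\cong\HH^0(\pi_0f^*N)\subseteq S\otimes_RN\qquad\text{and}\qquad\HH^0(\pi_1f^*N)=0.
\]
By (C2) and \eqref{tor}, the second equation means $\Tor_1^R(S,N)=0$. So $S\otimes_R-$ is exact and faithful on $T$-modules, that is, $S\preceq T$.
\end{proof}

To go from localisations to charts we kill negative homotopy groups by attaching cells; compare the covers of derived rings in \cite{MM}. We use the following facts from \cite[Sections 4.2 and 4.3]{Raksit} and \cite[Section 3]{BM}. The forgetful functor from derived commutative rings to $\E_\infty$-rings preserves limits and colimits. The free $R$-algebra on $X\in\D(R)$ is the graded algebra $\LSym_R(X)=\bigoplus_n\LSym^n_R(X)$. The functors $\LSym^n$ commute with base change and sifted colimits. They are computed by applying $\mathrm{Sym}^n$ termwise to simplicial free modules, and to the cosimplicial modules attached to bounded coconnective complexes of finite free modules.

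Say that a module over an $\E_\infty$-ring $D$ has \emph{cells in degrees $\leq n$} if it is obtained from $0$ by a transfinite composition of maps with cofibres of the form $D[i]$, $i\leq n$. This property is stable under base change and transfinite extensions, and the bounds add under tensor products. If $X$ has cells in degrees $\leq n$ and $Y$ is $(n+1)$-connective, then every map $X\to Y$ is null, since a nullhomotopy can be extended cell by cell. If instead $Y$ is $b$-coconnective, then $X\otimes_DY$ is $(n+b)$-coconnective.

\begin{proposition}\label{cover}
Let $R$ be a static commutative ring and $R\to B$ a localisation of derived commutative rings. There is a map $B\to S'$ to an animated commutative ring whose cofibre has cells in degrees $\leq0$ over $B$. Moreover:
\begin{enumerate}
\item The ring $S=\pi_0S'$ is a chart. A static commutative $R$-algebra $T$ is $B$-local if and only if $S\preceq T$.
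\item If $B$ is $(-m)$-connective, then $S$ has dimension at most $m$, and $B$ is a retract of a finite extension of $S'$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D=\LSym_\Z(\Z[-j])$ with $j\geq1$. We first show that the cofibre of the augmentation $D\to\Z$ has cells in degrees $\leq0$. The ring $D$ is graded by weight, with $\Z$ in weight $0$. Put $M_0=\Z$, and inductively $M_{n+1}=\cof(D\otimes_\Z P_n\to M_n)$, where $P_n$ is the weight $n$ part of $M_n$. Then $M_n$ is concentrated in weights $\geq n$, so $\colim_nM_n\simeq0$. Thus $\Z$ has an exhaustive filtration which starts with $D$ and has layers $D\otimes_\Z P_n$. Applying $\Z\otimes_D-$ identifies $P_n$ with the weight $n$ part of $\Z\otimes_D\Z\simeq\LSym_\Z(\Z[1-j])$. By the cosimplicial description, this is a bounded complex of free abelian groups in degrees $\leq0$, as required.

A class in $\pi_{-j}B$ is given by a map $D\to B$, and it dies in $B\otimes_D\Z$. A transfinite composition of such pushouts kills all negative homotopy groups and produces $S'$.

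Let $T$ be static, commutative and local, and let $N$ be a static $T$-module. Then $N\Lt_RS'\simeq N\otimes_BS'$. The left side is connective and the right side is coconnective. The same goes for the cofibre of the map from $N$ to this module. So $N\Lt_RS'\simeq N\otimes_RS$ is static and contains $N$. This gives $S\preceq T$. It also gives $\Tor_1^R(N,S)=0$, as this group is a quotient of $\pi_1(N\Lt_RS')$. Taking $T=S$ proves (C1). Conversely, $S\preceq T$ implies that $T$ is local by (L2).

We may now use the notation of Section 2 with $A=R$. By the above, $f^*B\simeq\cO$ and $f^*S'\simeq\cS$. Fix a descent datum $M$, and put $\Psi(X)=f_*(M\otimes f^*X)$ for $B$-modules $X$. If $\HH^0(M)=0$, then $\Psi(B)$ is $(-1)$-coconnective. By Lemma \ref{push}(2) and transfinite induction, so is $\Psi(X)$ for every $X$ with cells in degrees $\leq0$. But $\Psi(S')\simeq M^0$ is static, so $M=0$. This proves (C2).

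Finally, $G=\fib(B\to S')$ has cells in degrees $\leq-1$. If $B$ is $(-m)$-connective, then $G^{\otimes m+1}\to B$ is null. Hence $B$ is a retract of its cofibre, which is a finite extension of the modules $S'\otimes G^{\otimes i}$ with $0\leq i\leq m$. As $f^*G\simeq(\cS/\cO)[-1]$ and $\cS/\cO$ is flat, Lemma \ref{push}(1) shows that $\Psi(S'\otimes G^{\otimes i})$ is concentrated in degree $-i$. So $\Psi(B)=f_*M$ is $(-m)$-connective.
\end{proof}

To use this for Theorem B, we need a derived ring structure on a localisation that is only given as an $\E_\infty$-ring. The next two proofs adapt arguments of Clausen and Scholze for analytic rings, namely the use of the Tate-valued Frobenius and the reduction of symmetric powers to Frobenius twists; compare \cite[Appendix to Lecture XII]{Scholze} and \cite{RC}.

\begin{lemma}\label{frob}
Let $R$ be a static commutative $\mathbb F_p$-algebra and $B$ a bounded below localisation of $R$. Then $B$ is local for its base change $\Fr^*B$ along the Frobenius.
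\end{lemma}

\begin{proof}
An $\E_\infty$-ring $X$ has two natural $\E_\infty$-maps to the Tate construction $X^{tC_p}$ of the trivial action: the canonical map $\mathrm{can}$ and the Tate-valued Frobenius $\varphi$. For $R$ we have $\pi_0R^{tC_p}=R$, and the two maps induce the identity and $\Fr$, respectively \cite[IV.1.1 and IV.1.2]{NS}. Put $R'=\tau_{\geq0}R^{tC_p}$. The base changes of $B$ along the maps $\varphi$ and $\mathrm{can}\circ\Fr$ from $R$ to $R'$ become equal over $\pi_0R'$, so they agree by (L3). By naturality of $\varphi$, the $R'$-algebra $B^{tC_p}$ is local for the first of them, hence for the second. This says that $B^{tC_p}$, viewed as an $R$-module via $\mathrm{can}$, is $\Fr^*B$-local.

It remains to see that $B$ is a retract of this module. The transfer $R_{hC_p}\to R$ is null, since its source is connective, its target is static, and it is multiplication by $p$ on $\pi_0$. So its base change $B_{hC_p}\to B^{hC_p}\to B$ is null as well. The retraction $B^{hC_p}\to B$ thus factors through $B^{tC_p}$.
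\end{proof}

\begin{proposition}\label{derived}
Every bounded below $\E_\infty$-localisation $B$ of a static commutative ring $R$ underlies a derived commutative $R$-algebra.
\end{proposition}

\begin{proof}
Let $\mathcal N\subseteq\D(R)$ be the kernel of $B\otimes-$. It is generated under colimits and shifts by $F=\fib(R\to B)$. We show by induction on $n\geq1$ that $\Phi=B\otimes\LSym^n_R(-)$ vanishes on $\mathcal N$. The case $n=1$ is trivial, so let $n\geq2$. We have
\[
\LSym^n(X\oplus Y)\simeq\bigoplus_{a+b=n}\LSym^a(X)\otimes\LSym^b(Y).
\]
By the inductive hypothesis, $\Phi$ therefore preserves finite sums on $\mathcal N$, and hence all colimits. So it suffices to treat $F$, and $\Phi(F)\simeq B\otimes\partial(F)$ for the linearisation
\[
\partial(X)=\colim_j\LSym^n_R(X[j])[-j].
\]
The functor $\partial$ preserves colimits, so it is given by tensoring over $R$ with the bimodule spectrum $M_R=\partial(R)$. This bimodule is connective, and $M_R\simeq R\Lt_\Z M_\Z$ as a left module. On $\pi_*M_R$, right multiplication by $r$ equals left multiplication by $r^n$.

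Taking $R=\Z[x,y]$ and $r=x+y$ for a moment, we see that $\binom ni$ annihilates $\pi_*M_\Z$ for $0<i<n$. So $M_\Z$ vanishes unless $n=p^e$ for a prime $p$, and in that case it is a sum of shifts of $\mathbb F_p$. Each $N=\pi_iM_R$ is then a module over $\bar R=R/p$, with right action through $\Fr^e$. Writing bars for base change to $\bar R$, we get
\[
B\Lt_RN\Lt_RF\simeq N\Lt_{\bar R}\bar B\Lt_{\bar R}(\Fr^e)^*\bar F\simeq0
\]
from $e$ applications of Lemma \ref{frob}. As $B$ and $F$ are bounded below, the Postnikov tower of $M_R$ gives $\Phi(F)\simeq0$.

Now form $B^\sharp=R\otimes_{\LSym_R(F)}R$ along the two maps induced by the given map $F\to R$ and by zero. The composite $F\to R\to B^\sharp$ is null, so $B^\sharp$ is a retract of $B\otimes B^\sharp$ and hence $B$-local. On the other hand, $B\otimes\LSym_R(F)\simeq B$ gives $B\otimes B^\sharp\simeq B$. Thus $B^\sharp\simeq B$ as $\E_\infty$-algebras.
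\end{proof}

\begin{proof}[Proof of Theorem B, part (2)]
By Proposition \ref{exist}, $B_{S_1}$ maps to $B_{S_2}$ if and only if $S_2$ is $B_{S_1}$-local, and this holds if and only if $S_1\preceq S_2$. So $S\mapsto B_S$ is a fully faithful functor with the asserted characterisation.

Let $B\in\Loc_m(A)$ and $R=\pi_0A$. Then $R\otimes_AB$ is a $(-m)$-connective localisation of $R$, and it is a derived commutative ring by Proposition \ref{derived}. Choose $S'$ and $S$ for it as in Proposition \ref{cover}. Since $S$ is $B$-local, there is a map $B\to B_S$. Conversely, $S'$ is $B_S$-local by (L1), hence so is $R\otimes_AB$ by Proposition \ref{cover}(2), and hence so is $B$ by (L3). Thus $B\simeq B_S$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Coproducts of derived commutative $R$-algebras are tensor products, so every localisation $R\to B$ is an epimorphism. The space of maps from $B$ to an $R$-algebra $T$ is thus contractible if $T\to B\Lt_RT$ is an equivalence, and empty otherwise. Consequently the forgetful functor to $\E_\infty$-localisations is fully faithful. It is essentially surjective on $(-m)$-connective objects by Theorem B, since the Amitsur complex and its limit can be formed in derived commutative rings.
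\end{proof}

The counterexamples in Theorem C come from the following observation. Fix a field $K$. For $N\geq2$ let $O_N=\mathbb R\Gamma(\mathbb A^N_K\smallsetminus0,\cO)$, which is a localisation of $K[y_1,\dots,y_N]$. For an element $u$ of a static commutative $K$-algebra $\Lambda$, consider the derived quotient
\[
E(\Lambda,u,N)=(\Lambda\otimes_KO_N)/^{\mathbb L}(uy_1,\dots,uy_N).
\]
The element $u$ vanishes in every static algebra over this ring, since the $y_a$ generate the unit ideal there. Nevertheless:

\begin{lemma}\label{split}
If $u^N=0$, then $\Lambda\to E(\Lambda,u,N)$ has a $\Lambda$-linear retraction.
\end{lemma}

\begin{proof}
Consider first the polynomial ring $K[u]$ in place of $\Lambda$, and give the $y_a$ weight $1$. The weight $0$ summand of $E(K[u],u,N)$ is the hypercohomology of the Koszul complex $\cO(-N)\to\dots\to\cO(-1)^N\to\cO$ of the sections $uy_a$ on $\mathbb P^{N-1}_{K[u]}$. Only the two outer terms have cohomology. So this summand is the cofibre of a map $K[u]\to K[u]$, and the unit is the map from the target to the cofibre. The map $K[u]\to K[u]$ is homogeneous of degree $N$ in $u$, so it vanishes after base change to $\Lambda$.
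\end{proof}

\begin{proof}[Proof of Theorem C]
The chart exists by Proposition \ref{cover}. It is unique, because the stated property determines it up to $\preceq$ in both directions.

Suppose that $B$ is $b$-coconnective, and let $G=\fib(B\to S')$ as before. Then $G^{\otimes n}$ is $(b-n)$-coconnective, so $\lim_nG^{\otimes n}\simeq0$. As tensor products of $B$-modules over $B$ and over $R$ agree, $B$ is the limit of the Amitsur complex of $R\to S'$. Moreover $S'$ is bounded, so each of its tensor powers is a finite extension of $S$-modules, while each tensor power of $S$ is an $S'$-module. The Amitsur complex of an algebra splits after tensoring with any module over that algebra. Totalising $S'^{\otimes\bullet+1}\otimes S^{\otimes\bullet+1}$ in the two possible orders thus shows that the Amitsur complexes of $S'$ and $S$ have the same limit.

For the negative statements, let $\Lambda$ be a static commutative $K$-algebra with elements $u_0,u_1,\dots$ such that $u_j^{N_j}=0$, where $N_j\geq2$. Take variables $y_{j,a}$ and $t_{j,a}$ for $j\geq0$ and $1\leq a\leq N_j$, and put
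\[
R=\Lambda[y]\otimes_{K[t]}K[t^{1/2^\infty}],\qquad\text{where }t_{j,a}\longmapsto u_jy_{j,a}.
\]
This is also the derived tensor product, as $K[t^{1/2^\infty}]$ is free over $K[t]$. The augmentation $K[t^{1/2^\infty}]\to K$ is a localisation, being a tensor product of quotients by flat idempotent ideals. So is $K[y]\to\bigotimes_jO_{N_j}$. Base changing both to $R$ and tensoring them gives a localisation
\[
R\longrightarrow W\simeq E(\Lambda,u_0,N_0)\Lt_\Lambda E(\Lambda,u_1,N_1)\Lt_\Lambda\cdots.
\]
A static commutative $R$-algebra is $W$-local if and only if all $t_{j,a}^{1/2^n}$ vanish in it and each tuple $(y_{j,a})_a$ generates the unit ideal. In that case all $u_j$ vanish in it too.

\emph{Failure of injectivity.} Take $\Lambda=K[x^{1/2^\infty}]/(x)$, $u_j=x^{1/2^{j+1}}$ and $N_j=2^{j+1}$. Put $W'=W\Lt_{K[x^{1/2^\infty}]}K$. This is another localisation of $R$, and by the last paragraph it has the same static local algebras as $W$. By Lemma \ref{split}, the map $\Lambda\to\pi_0W$ is a filtered colimit of injections. So $u_0$ is non-zero in $\pi_0W$, whereas it vanishes in $\pi_0W'$. Hence $W\not\simeq W'$. Furthermore, if $W$ were the limit of the Amitsur complex of a static algebra, then that algebra would be $W$-local and hence $W'$-local. This would make $W$ itself $W'$-local, a contradiction.

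\emph{Failure of surjectivity.} Take $\Lambda=K[x_0,x_1,\dots]/(x_j^{2^{j+1}}\mid j\geq0)$, $u_j=x_j-x_{j+1}^2$ and $N_j=2^{j+2}$. Let $\fa\subseteq R$ be generated by all $x_j$ and all $t_{j,a}^{1/2^n}$, so that $R/\fa=K[y]$. With further variables $v_{j,a}$, put
\[
Y=K[y,v]\big/\Big(\sum\nolimits_ay_{j,a}v_{j,a}-1\ \Big|\ j\geq0\Big).
\]
This ring is flat over $K[y]$. It has the same descent data over $R$ as over $K[y]$, so it satisfies (C2) over $R$. For a $Y$-module $N$ we have
\[
\Tor_1^R(Y,N)\cong Y\otimes_{K[y]}(\fa/\fa^2\otimes_{K[y]}N).
\]
The module $\fa/\fa^2$ is generated by the $x_j$, and $y_{j,a}x_j=t_{j,a}+y_{j,a}x_{j+1}^2$ lies in $\fa^2$. As each tuple $(y_{j,a})_a$ generates the unit ideal of $Y$, the Tor group vanishes. So $Y$ is a chart over $R$.

Let $B$ be any localisation of $R$ for which $Y$ is local. We claim that $W$ is $B$-local. Granting this, the $W$-local ring $T=\Lambda/(u_0,u_1,\dots)\otimes_KY$ is $B$-local. But $\Lambda/(u_0,u_1,\dots)=K[x_0^{1/2^\infty}]/(x_0^2)$, so $T\to Y\otimes_RT$ kills the non-zero element $x_0$. Hence $Y\preceq T$ fails, and $Y$ is not the chart of $B$.

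To prove the claim, let $\Lambda_n\subseteq\Lambda$ be generated by $x_0,\dots,x_n$. With all tensor products derived and over $\Lambda_n$, put
\[
V_n=\bigotimes_{j<n}E(\Lambda_n,u_j,N_j),\qquad X_n=V_n\otimes E(\Lambda_n,x_n,N_n).
\]
Then $W=\colim_nV_n$, and $V_n\to X_n$ has a $V_n$-linear retraction by Lemma \ref{split}. The retraction $\Lambda\to\Lambda_n$ which kills the remaining variables sends $u_n$ to $x_n$, and $u_j$ to $0$ for $j>n$. Evaluation at $(1,0,\dots,0)$ gives algebra maps $E(\Lambda_n,0,N_j)\to\Lambda_n$. Together these extend $V_n\to X_n$ to an algebra map $W\to X_n$.

By \v Cech descent, $X_n$ is a finite limit of connective $W$-algebras, each obtained from $X_n$ by inverting at least one $y_{j,a}$ for every $j\leq n$. In the $\pi_0$ of such an algebra, the elements $u_0,\dots,u_{n-1},x_n,x_{n+1},\dots$ vanish, and so all $x_j$ do. This $\pi_0$ is also $W$-local, so it receives a map of $R$-algebras from $Y$. By (L1), $X_n$ is $B$-local.

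Now let $H=\fib(R\to B)\Lt_RW$, and write $H=\colim_iP_i$ as a filtered colimit of perfect $W$-modules. Each composite $P_i\to H\to W$ is defined over some $V_n$. It vanishes after base change to $X_n$, because $X_n\otimes_WH\simeq0$. By the retraction it already vanishes over $V_n$. The equivalence $H\otimes_WH\to H$ is thus a filtered colimit of null maps $P_i\otimes_WH\to H$. Hence $\pi_*H=0$, which is the claim.
\end{proof}

\section{Examples and Remarks}

\begin{enumerate}
\item For $k\geq2$, Theorem B shows that base change gives an equivalence $\Loc_m(A)\simeq\Loc_m(\pi_0A)$. Comparing its two parts shows that every chart of dimension $0$ is equivalent to a unique epimorphism with vanishing $\Tor_1$. This is a version of Serre's criterion for affineness.

\item The restriction on $k$ in the second part of Theorem B is necessary. For a field $K$, let $B=\mathrm{End}_K(K\oplus K[1])$ and $A=\tau_{\geq0}B$. Then $\Mod(A)$ is the arrow category of $\D(K)$, and $\Mod(B)$ is the full subcategory of invertible arrows. So $B$ is a $(-1)$-connective localisation of $A$, in addition to the four connective ones. But $\pi_0A=K\times K$ has only four localisations altogether.

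\item We now give the domain announced in the introduction. Let $K=\mathbb Q(s_n,t_n\mid n\geq0)$ and $a_n=s_ny_1+t_ny_2$. Put $R_n=K[y_1,y_2,x_n]$ and
\[
R=\colim_nR_n,\qquad x_n\longmapsto a_n+x_{n+1}^2,
\]
and let $\fm=(y_1,y_2,x_0,x_1,\dots)$. The equations $\xi_n=a_n+\xi_{n+1}^2$ have a unique solution in the maximal ideal of $K[[y]]=K[[y_1,y_2]]$. This defines a map $\xi\colon R\to K[[y]]$.

Let $F$ be the local cohomology of $\fib(\xi)$ with supports in $(y_1,y_2)$, and put $B=\cof(F\to R)$. Derived reduction modulo $(y_1,y_2)$ turns $R\to B$ into Keller's localisation $K[x_0^{1/2^\infty}]\to K$, see \cite{Keller}. Since $F\Lt_RB$ is $(y_1,y_2)$-torsion, it follows that it vanishes. So $B$ is a localisation. Both $R$ and $K[[y]]$ are flat over $K[y]$, and the map $\HH^2_{(y)}(R)\to\HH^2_{(y)}(K[[y]])=\HH^2_{(y)}(K[y])$ is surjective. Thus $F$ is concentrated in degree $-2$, and $B\in\Loc_1(R)$. The residue field at $\fm$ is $B$-local, but the one at the prime $(y_1,y_2)\subseteq\fm$ is not. For a finite localisation, the primes with local residue field are closed under generalisation \cite{Thomason}. So $B$ is not finite, and the telescope conjecture fails for $R$.

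\item For the same ring, every epimorphism $R\to S$ with $\Tor_1^R(S,S)=0$ is flat. By \cite[Theorem 5.5]{Hrbek}, this is equivalent to the restricted telescope conjecture for $R$. We need two observations.

First, $R_\fp$ is noetherian for every prime $\fp\neq\fm$. If $y_1,y_2\in\fp$, then no $x_n$ lies in $\fp$. Otherwise, say $y_1\notin\fp$, and suppose that $x_n,x_{n'}\in\fp$ with $n<n'$. In the residue field, the defining equations then express $s_n$ in terms of $y_1,y_2,t_n$ and the $s_j,t_j$ with $n<j<n'$. If four of the $x_n$ lay in $\fp$, we could eliminate three of the algebraically independent $s_j,t_j$ at the cost of the two elements $y_1,y_2$, which is impossible. So in all cases $R_n\to R_{n+1}$ is \'etale at $\fp$ for large $n$. Thus $R_\fp$ has the same strict henselisation as a localisation of some $R_n$, and it is noetherian by faithful flatness.

Second, if $g,h\in\fm\cap R_n$ are coprime, then $(\xi g,\xi h)$ has finite colength in $K[[y]]$. The transition maps are finite and free, so they preserve coprimality. We may therefore enlarge $n$ so that $g$ and $h$ have coefficients in $K_n=\mathbb Q(s_j,t_j\mid j<n)$. The tangent cone at the origin of the curve $g=h=0$ is then a finite union of lines defined over the algebraic closure of $K_n$. None of them lies in the plane $x_n=a_n$, since $s_n,t_n$ are algebraically independent over $K_n$. As $x_n-a_n$ is the initial form of $x_n-\xi_n$, the observation follows. It implies that $\xi$ is injective, and that $\mathrm{Frac}(R)\cap K[[y]]=R_\fm$: a reduced fraction $g/h$ in $K[[y]]$ with $h\in\fm$ would make $(\xi g,\xi h)$ a proper principal ideal.

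Now let $\fp$ be a prime with $S\otimes_R\kappa(\fp)\neq0$. Then $\kappa(\fp)$ is an $S$-module. As $S$-modules are closed under extensions, $S$ maps uniquely to every commutative $R$-algebra that has a finite filtration by $\kappa(\fp)$-vector spaces. If $\fp\neq\fm$, this gives a map from $S_\fp$ to the completion of $R_\fp$. If $\fp=\fm$, it gives a map $S_\fm\to K[[y]]$. Its image is a domain that is epimorphic over the subring $R_\fm$, so it lies in $\mathrm{Frac}(R)$ and equals $R_\fm$. In both cases $R_\fp\to S_\fp$ is pure. Its cokernel embeds into its own base change to $S_\fp$, which vanishes. So $R_\fp\cong S_\fp$ for all such $\fp$, and $S$ is flat.

\item Condition (C2) is not used in the first part of Proposition \ref{exist}. Any algebra of finite dimension satisfying (C1) thus gives a localisation, and (C2) only serves to make the algebra unique up to equivalence. We do not know whether it follows from (C1) and finite dimension.

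\item We do not classify the localisations of a static ring that are unbounded in both directions. Theorem C shows that such a classification has to involve more than the static commutative algebras over them. By (L1), even the connective algebras do not suffice.
\end{enumerate}

\end{document}
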